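\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts,latexsym}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator\dg{d}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\pl{pl}
\DeclareMathOperator\wl{wl}
\DeclareMathOperator\ram{ram}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\SL{SL}

\begin{document}

\title[Minimal ramification and bounded rank]{On the minimal ramification problem for nilpotent groups of bounded rank}
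\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal ramification problem has been solved for nilpotent semiabelian groups (\cite{KS}, \cite{N}, \cite{KNS}). For other nilpotent groups the known upper bounds on the number of ramified primes grow with the nilpotency class. We prove that a nilpotent group of odd order and rank $r$ has a tame realization over $\Q$ with $O(r^2\log 2r)$ ramified primes, whatever its order, class and derived length. For a powerful $p$-group with $d$ generators, $d^2$ primes suffice, for every $p$. We deduce a solution of the minimal ramification problem for all nilpotent groups of odd order whose number of generators is large in terms of the rank of the commutator subgroup. Assuming Bunyakovsky's conjecture, we also solve it for all nilpotent groups of class three. Finally, we compare these results with the tame Fontaine--Mazur conjecture.
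\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite nilpotent group and $\dg(G)$ its minimal number of generators. Write $\ram(G)$ for the least number of rational primes that ramify in a tamely ramified Galois extension of $\Q$ with group $G$. By Minkowski's theorem, $\ram(G)\geq\dg(G)$. The \emph{minimal ramification problem} asks whether equality always holds (see \cite{KS}, and \cite{BM} for a conjecture covering all finite groups).

Kisilevsky and Sonn \cite{KS} and Neftin \cite{N} proved equality for semiabelian $p$-groups, and the three authors together extended this to nilpotent semiabelian groups \cite{KNS}. Their method spends one prime on each abelian layer, so the groups it reaches have derived length at most $\dg(G)$. For a group of odd order $p^n$, the construction of Scholz and Reichardt uses $n$ primes \cite[Chapter 2]{Se}. Plans \cite{P} lowered this to the sum of the ranks of the lower central factors, the last one omitted if $G$ is nonabelian. See \cite{MU} for other base fields and \cite{Ra} for solvable groups of odd order. These bounds tend to infinity along the finite quotients of a pro-$p$ group as small as the first congruence subgroup of $\SL_2(\Z_p)$.

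In this paper we bound $\ram(G)$ by a ``power length'' $\pl(G)$, which is in turn bounded in terms of the rank of $G$. Here the \emph{rank} $\rk(G)$ is the least $r$ such that every subgroup of $G$ can be generated by $r$ elements. We obtain the following results (Corollaries \ref{cor rank} and \ref{cor exact}).
\begin{enumerate}
\item[(a)] If $G$ is nilpotent of odd order and rank $r$, then
$$\ram(G)\leq r^2+r(r+1)\lceil\log_2r\rceil.$$
\item[(b)] If $G$ is nilpotent and its Sylow subgroups are powerful, then $\ram(G)\leq\dg(G)^2$.
\item[(c)] There is a function $F$ such that $\ram(G)=\dg(G)$ for every nilpotent group $G$ of odd order with $\rk([G,G])\leq r$ and $\dg(G)\geq F(r)$.
\end{enumerate}
In particular, nine primes suffice for every finite quotient of the congruence subgroup above when $p$ is odd. In Section \ref{sec class three} we prove a conditional result in another direction: Bunyakovsky's conjecture implies that $\ram(G)=\dg(G)$ for every nilpotent group of class at most three.

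The proof of (a) and (b) follows Scholz and Reichardt in keeping the Frobenius at each ramified prime inside the inertia group. They restore this condition after each central extension by adding a prime. Our observation is that the condition holds automatically at a prime whose inertia group already contains the new central factor. In a group of bounded rank, boundedly many cyclic subgroups account for all the chief factors. With a suitable pattern of power residues among the primes, the failure of the condition can always be moved to primes at which it is harmless. Choosing finitely many primes so that all later obstructions vanish is the strategy of Ramakrishna's lifting method \cite{R}. Tame realizations of infinite $p$-adic analytic groups, in which infinitely many primes are allowed to ramify, are constructed in \cite{HLMR}.

We do not solve the minimal ramification problem for all $p$-groups. In particular we do not know whether $\dg(G)^2$ can be replaced by $\dg(G)$ in (b), or whether a bound as in (a) holds for all $2$-groups.

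\section{Properties of $p$-groups of bounded rank}

All groups in this section are finite. We write $\Phi(G)$ for the Frattini subgroup of $G$ and $G'$ for $[G,G]$.

\subsection{Powerful groups and chief series}

\begin{defn}
Put $\bp=p$ if $p$ is odd and $\bp=4$ if $p=2$. A $p$-group $P$ is \emph{powerful} if $P'\leq P^{\bp}$. We write $P_e=P^{p^e}$ for $e\geq0$.
\end{defn}

We shall need two results of Lubotzky and Mann \cite{LM}; see \cite[Theorems 2.7 and 2.13]{DDMS}.

\begin{lem}\label{LM}
\emph{(i)} Let $P$ be a powerful $p$-group. Then $\Phi(P)=P_1$, and $x\mapsto x^{p^e}$ induces an epimorphism $\pi_e:P/P_1\ra P_e/P_{e+1}$ for every $e$. If $p=2$, then $[P_e,P]\leq P_{e+2}$.

\emph{(ii)} For odd $p$, a $p$-group of rank $r\geq 1$ has a powerful characteristic subgroup of index at most $p^{r\lceil\log_2r\rceil}$.
\end{lem}

The next lemma says that the chief factors below a powerful normal subgroup are generated by powers of a few elements, and that this remains true when those elements are perturbed.

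\begin{lem}\label{series}
Let $P$ be a powerful normal subgroup of a $p$-group $G$. Let $[G:P]=p^t$, $r=\dg(P)$ and $s=t+r$. There is a chief series
$$G=G_0>G_1>\dots>G_n=1$$
passing through all the $P_e$, with $G_t=P$ and $G_s=P_1$, which has the following property. Choose $v_j\in G_{j-1}\setminus G_j$ for $1\leq j\leq s$. Then for every $k>s$ there are $e\geq1$ and $j$, with $t<j\leq s$, such that
\begin{enumerate}
\item[(i)] $P_e\geq G_{k-1}>G_k\geq P_{e+1}$;
\item[(ii)] $v_j^{p^e}$ generates $G_{k-1}/G_k$;
\item[(iii)] $x^{p^e}\equiv v_j^{p^e}\pmod{G_k}$ for every $x\in v_jP_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take for $G_0>\dots>G_s$ any chief series from $G$ to $P_1$ through $P$. For $e\geq1$ and $t\leq j\leq s$, define $G_{e,j}$ by $G_{e,j}/P_{e+1}=\pi_e(G_j/P_1)$. Since $\pi_e$ commutes with conjugation by $G$, these subgroups are normal in $G$. They descend from $G_{e,t}=P_e$ to $G_{e,s}=P_{e+1}$. The factor $G_{e,j-1}/G_{e,j}$ has order at most $p$ and is generated by $v_j^{p^e}$. Concatenating these chains and deleting repetitions gives a chief series satisfying (i) and (ii). Property (iii) holds because $\pi_e$ is well defined.
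\end{proof}

\subsection{Commutator subgroups of bounded rank}

By \cite[Lemma 2.1]{SS} there is a function $a(r)$, independent of $p$, such that a $p$-group of automorphisms of a $p$-group of rank at most $r$ has rank at most $a(r)$.

\begin{lem}\label{commuting}
Let $G$ be a $p$-group with $\rk(G')\leq r$, and let $C$ be the centralizer of $G'$ in $G$. Let $g_1,\dots,g_b\in G$ map to a basis of $G/C\Phi(G)$, and put $H=\langle g_1,\dots,g_b\rangle$.
\begin{enumerate}
\item[(i)] Every element of $C$ has abelian normal closure in $G$.
\item[(ii)] $G=HC$, $b\leq a(r)$ and $\rk(H)\leq a(r)+r$.
\item[(iii)] Suppose that $w\geq b$ and $\dg(G)\geq a(r)+(r+1)w$. Then there are $g_{b+1},\dots,g_w\in C$, commuting with $H$ and with one another, such that $g_1,\dots,g_w$ are independent modulo $\Phi(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $[C,G]\leq C\cap G'=Z(G')$. Hence for $x\in C$ the abelian group $\langle x\rangle Z(G')$ is normal in $G$, which gives (i).

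The $g_i$ form a minimal generating set of $G/C$, and $G/C$ acts faithfully on $G'$. So $G=HC$ and $b\leq a(r)$. Also $\rk(H)\leq\rk(H/H')+\rk(H')\leq b+r$. This gives (ii).

For (iii), suppose $g_1,\dots,g_k$ have been chosen, with $b\leq k<w$. Since $C$ centralizes $G'$, the map
$$\theta:C\ra Z(G')^k,\qquad x\mapsto([x,g_1],\dots,[x,g_k])$$
is a homomorphism. Its image has rank at most $kr$. The image of $C$ in $G/\Phi(G)$ has dimension $\dg(G)-b$. So the image of $\ker\theta$ has dimension at least $\dg(G)-b-kr>k$, and we may take $g_{k+1}\in\ker\theta$ outside the span of $g_1,\dots,g_k$.
\end{proof}

\section{Power length}

\begin{defn}
Let $G$ be a nontrivial $p$-group, with $p$ odd. The \emph{power length} $\pl(G)$ is the minimum of
$$t+r(t+r),\qquad\text{where } [G:P]=p^t,\quad r=\dg(P),$$
over all powerful normal subgroups $P$ of $G$. For a powerful $2$-group $G$ we allow only $P=G$, so that $\pl(G)=\dg(G)^2$. If $G$ is nilpotent and its $2$-Sylow subgroup is powerful (possibly trivial), $\pl(G)$ is the largest power length of a Sylow subgroup of $G$.
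\end{defn}

For odd $p$, the choice $P=1$ gives $\pl(G)\leq\log_p|G|$, which is the Scholz--Reichardt bound. Put
$$f(r)=r^2+r(r+1)\lceil\log_2r\rceil.$$

\begin{prop}\label{pl bound}
Let $G$ be a nontrivial finite nilpotent group. If $|G|$ is odd, then $\pl(G)\leq f(\rk(G))$. If the Sylow subgroups of $G$ are powerful, then $\pl(G)\leq\dg(G)^2$.
\end{prop}

\begin{proof}
We may assume that $G$ is a $p$-group. For the first assertion take $P$ as in Lemma \ref{LM}(ii) and use $\dg(P)\leq\rk(G)$. For the second take $P=G$.
\end{proof}

\begin{exam}\label{congruence}
Let $p$ be odd, $n\geq2$, and let $G$ be the kernel of $\SL_2(\Z/p^n)\ra\SL_2(\Z/p)$. It is powerful with three generators, so $\pl(G)\leq9$. Its derived length is $\lceil\log_2n\rceil$. By \cite[Section 3]{KNS}, the derived length of a semiabelian $p$-group is at most its wreath length, which equals its number of generators. So $G$ is not semiabelian when $n>8$.
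\end{exam}

\section{A ramification bound for nilpotent groups}

This section is devoted to the following theorem and its corollaries.

\begin{thm}\label{main}
Let $G$ be a nontrivial finite nilpotent group whose $2$-Sylow subgroup is powerful. Then $\ram(G)\leq\pl(G)$.
\end{thm}

We write $G_\Q$ for the absolute Galois group of $\Q$. Homomorphisms from $G_\Q$ are continuous, and ``unramified'' refers to finite primes. Fix a multiple $m$ of $8|G|$ and put $R=\Q(\mu_m)$. In order to use the same primes for all the Sylow subgroups, we keep track of how they are chosen.

\begin{defn}
Let $p\mid m$. A \emph{$p$-condition} is a pair $(E,\sigma)$, where $E/\Q$ is a finite Galois extension containing $R$, the degree $[E:R]$ is a power of $p$, and $\sigma\in\Gal(E/R)$. A prime \emph{satisfies} it if it is unramified in $E$ and its Frobenius class contains $\sigma$. Such a prime is $\equiv1\pmod m$.

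A $p$-group is \emph{$w$-constructible} if there is a rule assigning a $p$-condition to each initial sequence $q_1,\dots,q_{i-1}$, for $1\leq i\leq w$, with the following property. Whenever $q_1,\dots,q_w$ are distinct primes and each $q_i$ satisfies the condition assigned to its predecessors, the group is the Galois group of an extension of $\Q$ unramified outside $q_1,\dots,q_w$.
\end{defn}

A quotient of a $w$-constructible group is $w'$-constructible for every $w'\geq w$.

\begin{lem}\label{gluing}
If every Sylow subgroup of the nilpotent group $G$ is $w$-constructible, then $\ram(G)\leq w$.
\end{lem}

\begin{proof}
Suppose we are given one $p$-condition for each $p$ dividing $|G|$. Their fields have coprime degrees over $R$, so they are linearly disjoint over $R$. By Chebotarev's theorem, infinitely many primes satisfy all the conditions. We may therefore choose a single sequence $q_1,\dots,q_w$ that serves for every Sylow subgroup. The compositum of the resulting fields has group $G$. It is tamely ramified because no $q_i$ divides $|G|$.
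\end{proof}

Fix $p\mid m$ and put $\kappa=\bp/p$, so that $\kappa=1$ for odd $p$ and $\kappa=2$ for $p=2$. To each of our primes $q_i$ we shall attach
\begin{itemize}
\item a surjective character $\chi_i:G_\Q\ra\Z/\bp$ of conductor $q_i$;
\item an inertia element $\tau_i$ with $\chi_i(\tau_i)=1$, and a lift $\varphi_i$ of the Frobenius, both in a fixed decomposition group at $q_i$.
\end{itemize}
The maximal pro-$p$ quotient of this decomposition group is generated by $\tau_i$ and $\varphi_i$, with the single relation $\varphi_i\tau_i\varphi_i^{-1}=\tau_i^{q_i}$. Since $\varphi_i$ may be multiplied by a power of $\tau_i$, \emph{the value $\chi_i(\varphi_i)$ can be prescribed at will}.

The first of the next two lemmas is the lifting step of Scholz and Reichardt \cite[Section 2.1]{Se}. The second is a variant of their choice of auxiliary prime.

\begin{lem}\label{lifting}
Let $B$ be a $p$-group and $Z\leq B$ a central subgroup of order $p$. Let $q_1,\dots,q_k$ be primes congruent to $1$ modulo the exponent of $B$. Let $\rho:G_\Q\ra B/Z$ be unramified outside $q_1,\dots,q_k$, with $\rho(\varphi_i)\in\langle\rho(\tau_i)\rangle$ for all $i$. Given lifts $x_i\in B$ of the $\rho(\tau_i)$, there is a lift $\rho':G_\Q\ra B$ of $\rho$, unramified outside $q_1,\dots,q_k$, with $\rho'(\tau_i)=x_i$.
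\end{lem}

\begin{proof}
At $q_i$, write $\rho(\varphi_i)=\rho(\tau_i)^{u}$. As $x_i^{q_i}=x_i$, the assignment $\tau_i\mapsto x_i$, $\varphi_i\mapsto x_i^{u}$ is a local lift. At every other prime there is an unramified local lift.

A class in $H^2(G_\Q,\Z/p)$ that vanishes at all finite primes is zero. Indeed, this group embeds in $\Br(\Q(\mu_p))$, and $\Q(\mu_p)$ has at most one real place. Hence a global lift exists.

At each prime the global lift differs from the chosen local lift by a character with values in $Z$, and almost all of these characters are unramified. The group $\Gal(\Q^{\mathrm{ab}}/\Q)=\prod_\ell\Z_\ell^\times$ is the product of the local abelian inertia groups, so some global character agrees with each of them on inertia. Twisting by its inverse gives $\rho'$.
\end{proof}

\begin{lem}\label{choice}
Let $q_1,\dots,q_k\equiv1\pmod m$ be distinct primes. Let $M/\Q$ be a totally real finite Galois $p$-extension, unramified outside these primes, through which $\chi_1,\dots,\chi_k$ factor. Let $\sigma\in\Gal(M/\Q)$ and $a_1,\dots,a_k\in\Z/\bp$. Assume that all $\chi_i(\sigma)$ and all $a_i$ are multiples of $\kappa$.

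Then there is a $p$-condition such that every prime $q$ satisfying it has Frobenius conjugate to $\sigma$ in $M$, and is the conductor of a surjective character $\chi:G_\Q\ra\Z/\bp$ with $\chi(\varphi_i)=a_i$ for $1\leq i\leq k$.
\end{lem}

\begin{proof}
Put $E_1=MR$ and $E_2=R(q_1^{1/\bp},\dots,q_k^{1/\bp})$, and let $\zeta$ be a primitive $\bp$-th root of unity. The $q_i$ are unramified in $R$. Hence $\Gal(E_1/R)=\Gal(M/\Q)$ and $\Gal(E_2/R)=\mu_{\bp}^k$. Let $\sigma_1\in\Gal(E_1/R)$ correspond to $\sigma$, and let $\sigma_2\in\Gal(E_2/R)$ multiply $q_i^{1/\bp}$ by $\zeta^{a_i}$.

Complex conjugation acts trivially on $\Gal(E_1/R)$ and by inversion on $\Gal(E_2/R)$. So $\Gal(E_1\cap E_2/R)$ has exponent at most $2$. For odd $p$ this gives $E_1\cap E_2=R$. For $p=2$ it gives $E_1\cap E_2\subseteq R(\sqrt{q_1},\dots,\sqrt{q_k})$, and both $\sigma_1$ and $\sigma_2$ fix this field by the assumption on $\kappa$. In either case $\sigma_1$ and $\sigma_2$ have a common extension $\tilde\sigma$ to $E=E_1E_2$.

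Let $q$ satisfy $(E,\tilde\sigma)$, and let $\mathfrak Q\mid q$ be a prime of $E$ with Frobenius $\tilde\sigma$. The congruence $x^{(q-1)/\bp}\equiv\zeta^{\chi(x)}\pmod{\mathfrak Q}$ defines a Dirichlet character $\chi$ modulo $q$ of order $\bp$, and $\chi(q_i)=a_i$. The corresponding character of $G_\Q$ has the required values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{gluing} it suffices to show that a $p$-group $G$, powerful if $p=2$, is $\pl(G)$-constructible. Let $P$ be a powerful normal subgroup attaining the minimum in the definition of $\pl(G)$. Let $t,r,s,G_k,v_j$ be as in Lemma \ref{series}, and put $w=\pl(G)=t+rs$.

\smallskip
\emph{Step 1: a matrix.} Divide $\{1,\dots,w\}$ into consecutive blocks $I_1,\dots,I_s$, with $|I_j|=1$ for $j\leq t$ and $|I_j|=s$ for $j>t$. For $j>t$, denote the elements of $I_j$ by $(a,j)$, $1\leq a\leq s$. If $r\geq1$, the subspace
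$$W=\Big\{z\in\F_p^w:\ \sum_{j>t}z_{(a,j)}=0\ \text{ for }a=1,\dots,s\Big\}$$
has dimension $w-s$. For any one $j>t$, the coordinates of a vector of $W$ outside $I_j$ can be prescribed arbitrarily.

Define a $w\times w$ matrix $L^0$ over $\F_p$ as follows. The $w-s$ columns that are not first in their block form a basis of $W$. The first column of each block is minus the sum of the other columns of that block. (If $r=0$, put $L^0=0$. Then $G_s=1$ and Step 3 is not needed.) Thus
\begin{equation}\label{block sums}
\sum_{h\in I_j}L^0_{ih}=0\qquad\text{for all }i\text{ and }j.
\end{equation}
Call a matrix $L$ \emph{good} if it differs from $L^0$ only in columns that are first in their block. The column space of a good matrix contains $W$, so:
\begin{equation}\label{solvable}
\begin{gathered}
\text{for all }j>t\text{ and }\varepsilon\in\F_p^w\text{ there is }c\in\F_p^w\\
\text{with }(Lc)_i=-\varepsilon_i\text{ for every }i\notin I_j.
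\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: choice of the primes.} We choose $q_1,\dots,q_w$ by successive $p$-conditions so as to obtain a good matrix $L$ with
\begin{equation}\label{linking}
\chi_h(\varphi_i)=\kappa L_{ih}\qquad(1\leq i,h\leq w),
\end{equation}
and a homomorphism $\rho:G_\Q\ra G/P^{\bp}$, unramified outside $q_1,\dots,q_w$, with
\begin{equation}\label{start}
\rho(\tau_i)=v_j,\qquad\rho(\varphi_i)=1\qquad(i\in I_j,\ 1\leq j\leq s).
\end{equation}

Suppose first that $p=2$. Then $P=G$, and $G/G^4$ is abelian of exponent dividing $4$. Take $L=L^0$. Apply Lemma \ref{choice} repeatedly, with $M$ the compositum of the fields of the characters already chosen. These fields are real, since $8\mid m$, and they are linearly disjoint. This gives \eqref{linking}, the diagonal entries being obtained from the choice of the $\varphi_i$. Put $\psi_j=\sum_{h\in I_j}\chi_h$. By \eqref{block sums}, $\rho=\prod_jv_j^{\psi_j}$ satisfies \eqref{start}.

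Now let $p$ be odd. We proceed block by block. Put $J=I_1\cup\dots\cup I_{j-1}$. Suppose the primes $q_i$, $i\in J$, have been chosen, together with a homomorphism $\rho_{j-1}:G_\Q\ra G/G_{j-1}$ that is unramified outside them and satisfies \eqref{start} for $i\in J$. By Lemma \ref{lifting} it lifts, with no new ramified prime, to $\rho':G_\Q\ra G/G_j$ such that $\rho'(\tau_i)=v_{j'}$ for $i\in I_{j'}$, $j'<j$. Write
$$\rho'(\varphi_i)=v_j^{\varepsilon_i}\qquad(i\in J).$$
If $h$ is the first element of $I_j$ and $i\in J$, put $L_{ih}=L^0_{ih}-\varepsilon_i$. All other entries of the columns indexed by $I_j$ are those of $L^0$.

We choose the primes $q_i$, $i\in I_j$, one at a time. Let $M$ be the compositum of the field cut out by $\rho'$ and the fields of the $\chi_h$, $h<i$. It is Galois of odd degree, hence totally real. We claim that some $\sigma\in\Gal(M/\Q)$ satisfies
$$\rho'(\sigma)=1,\qquad\chi_h(\sigma)=L_{ih}\quad(h<i).$$
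For this we must check that $\sum_{h<i}c_hL_{ih}=0$ whenever $\theta=\sum_{h<i}c_h\chi_h$ factors through $\rho'$. In that case $c_h=\theta(\tau_h)$ depends only on $\rho'(\tau_h)$. So $c_h$ is constant on each of $I_1,\dots,I_{j-1}$, and vanishes on $I_j$. Since $L_{ih}=L^0_{ih}$ for $h<i$, the claim follows from \eqref{block sums}.

Lemma \ref{choice} now supplies a $p$-condition on $q_i$ which ensures that $\rho'$ is trivial on the decomposition group at $q_i$, and that \eqref{linking} holds for all indices up to $i$. When the block is complete, put
$$\psi_j=\sum_{h\in I_j}\chi_h,\qquad\rho_j=\rho'\cdot v_j^{\psi_j}.$$
This is a homomorphism, as $v_j$ is central of order $p$ in $G/G_j$. For $i\in J$ we have $\psi_j(\tau_i)=0$ and $\psi_j(\varphi_i)=-\varepsilon_i$. For $i\in I_j$ we have $\psi_j(\tau_i)=1$ and $\psi_j(\varphi_i)=0$. So $\rho_j$ satisfies \eqref{start} on $J\cup I_j$. Finally take $\rho=\rho_s$.

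\smallskip
\emph{Step 3: lifting with no further primes.} We show by induction that, for every $k$ with $G_k\leq P^{\bp}$, there is a homomorphism $\rho:G_\Q\ra G/G_k$, unramified outside $q_1,\dots,q_w$, such that
\begin{equation}\label{invariant}
\rho(\tau_i)\equiv v_j\pmod{P_1},\qquad\rho(\varphi_i)\in\langle\rho(\tau_i)^{\bp}\rangle\qquad(i\in I_j,\ 1\leq j\leq s).
\end{equation}
The case $G_k=P^{\bp}$ is Step 2. Suppose we have such a homomorphism into $G/G_{k-1}$. Let $e$ and $j$ be attached to $k$ by Lemma \ref{series}. Since $G_{k-1}\leq P^{\bp}$, we have $\bp\mid p^e$. In $G/G_k$ put
$$z=v_j^{p^e},\qquad y=v_j^{p^e/\kappa}.$$
Then $z$ generates $G_{k-1}/G_k$, and $y^\kappa=z$, $y^{\bp}=1$, $y\in P_1/G_k$. Moreover $y$ is central. For odd $p$ this is because $y=z$. For $p=2$ it follows from $[P_{e-1},G]\leq P_{e+1}\leq G_k$.

By Lemma \ref{lifting} there is a lift $\rho':G_\Q\ra G/G_k$ unramified outside $q_1,\dots,q_w$. Write
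$$\rho'(\varphi_i)=\rho'(\tau_i)^{\bp u_i}z^{\varepsilon_i}\qquad(1\leq i\leq w).$$
Choose $c$ as in \eqref{solvable}, represent its coordinates by integers, and put
$$\rho=\rho'\cdot y^{\sum_hc_h\chi_h}.$$
The twist changes neither $\rho'(\tau_i)$ modulo $P_1$ nor $\rho'(\tau_i)^{\bp}$. By \eqref{linking},
$$\rho(\varphi_i)=\rho(\tau_i)^{\bp u_i}z^{\varepsilon_i+(Lc)_i}.$$
For $i\notin I_j$ the last factor is trivial. For $i\in I_j$, Lemma \ref{series}(iii) gives $z=\rho(\tau_i)^{p^e}\in\langle\rho(\tau_i)^{\bp}\rangle$. So \eqref{invariant} holds for all $i$, and the induction is complete.

For $k=n$ we obtain $\rho:G_\Q\ra G$. It is surjective, because $v_1,\dots,v_s$ generate $G/P_1$ and $P_1\leq\Phi(G)$.
\end{proof}

Together with Proposition \ref{pl bound}, the theorem gives:

\begin{cor}\label{cor rank}
Let $G$ be a nontrivial finite nilpotent group. If $G$ has odd order and rank $r$, then $\ram(G)\leq r^2+r(r+1)\lceil\log_2r\rceil$. If the Sylow subgroups of $G$ are powerful, then $\dg(G)\leq\ram(G)\leq\dg(G)^2$.
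\end{cor}

To reach the exact value $\dg(G)$ we combine the theorem with the wreath product construction of \cite{KS} and \cite{KNS}.

\begin{lem}\label{wreath}
Let $H$ be a $w$-constructible subgroup of a $p$-group, and let $x$ be an element whose normal closure in $\langle H,x\rangle$ is abelian. Then $\langle H,x\rangle$ is $(w+1)$-constructible.
\end{lem}

\begin{proof}
Let $n$ be the order of $x$. Then $\langle H,x\rangle$ is a quotient of the regular wreath product $(\Z/n)\wr H$. Let $K/\Q$ be the extension with group $H$. By \cite[Section 4]{KNS} there is a field $K''$, obtained from $K$ by adjoining $p$-power roots of finitely many elements, with the following property. If $q$ splits completely in $K''$, then $(\Z/n)\wr H$ is the Galois group of an extension of $\Q$ ramified only at $q$ and at the primes ramified in $K$. Splitting completely in the Galois closure of $K''R$ is a $p$-condition.
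\end{proof}

For $r\geq1$ put $F(r)=a(r)+(r+2)f(a(r)+r)$.

\begin{cor}\label{cor exact}
Let $G$ be a nilpotent group of odd order with $\rk(G')\leq r$. Then
$$\ram(G)\leq\max(\dg(G),F(r)).$$
In particular, if $\dg(G)\geq F(r)$, the minimal ramification problem for $G$ has a positive solution.
\end{cor}

\begin{proof}
By Lemma \ref{gluing} we may assume that $G$ is a $p$-group, and we must show that it is $\max(d,F(r))$-constructible, where $d=\dg(G)$. Let $C$, $H$ and $b$ be as in Lemma \ref{commuting}, and put $w=f(a(r)+r)\geq b$. By Proposition \ref{pl bound} and the proof of Theorem \ref{main}, $H$ is $w$-constructible.

The group $G$ is generated by $H$ and $d-b$ elements of $C$. By Lemmas \ref{commuting}(i) and \ref{wreath} it is $(w+d)$-constructible. If $d<a(r)+(r+1)w$, then $w+d\leq F(r)$ and we are done.

Otherwise choose $g_{b+1},\dots,g_w$ as in Lemma \ref{commuting}(iii). They generate an abelian group $A$ that commutes with $H$. Let $\rho:G_\Q\ra H$ be an epimorphism unramified outside $q_1,\dots,q_w$. The $\rho(\tau_i)$ generate $H/\Phi(H)$, which has dimension $b$. After renumbering, we may assume that $\rho(\tau_1),\dots,\rho(\tau_b)$ generate $H$. As $q_i\equiv1\pmod m$, there is a homomorphism $\eta:G_\Q\ra A$, unramified outside the same primes, with $\eta(\tau_i)=1$ for $i\leq b$ and $\eta(\tau_i)=g_i$ for $i>b$. The product $\rho\eta$ is a homomorphism onto $HA$. Hence $HA=\langle g_1,\dots,g_w\rangle$ is $w$-constructible.

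The elements $g_1,\dots,g_w$ are independent modulo $\Phi(G)$, and $G=HC$. So $G$ is generated by $HA$ and $d-w$ elements of $C$. By Lemma \ref{wreath}, $G$ is $d$-constructible.
\end{proof}

\section{Groups of class three}\label{sec class three}

Nilpotent groups of class two are semiabelian, but those of class three need not be, and their rank is unbounded. In this section we assume \emph{Bunyakovsky's conjecture}: an irreducible polynomial in $\Z[x]$ with positive leading coefficient, whose values have no common prime factor, takes infinitely many prime values. This is the case of one polynomial in Schinzel's hypothesis, which Plans \cite{P} applied to dihedral and symmetric groups. The conjecture is not used in any other section.

\begin{thm}\label{class two closures}
Assume Bunyakovsky's conjecture. Let $G$ be a finite group generated by $x_1,\dots,x_r$. Suppose that, for each $i$, the normal closure of $x_i$ in $\langle x_1,\dots,x_i\rangle$ is nilpotent of class at most two. Then $G$ is the Galois group of a totally real, tamely ramified extension of $\Q$ in which at most $r$ primes ramify.
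\end{thm}

The conjecture enters only through the following lemma. The residue symbols of $\gamma\pi$ modulo $\pi$ are the \emph{spins} of Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}, who also study them by letting $\pi$ vary along a line. The joint distribution of quadratic spins was determined by Koymans and Milovic \cite{KM} under a conjecture on short character sums.

\begin{lem}\label{spin}
Assume Bunyakovsky's conjecture. Let $m\geq3$, let $L/\Q$ be a finite Galois extension containing $\mu_m$, and let $T$ be a finite set of rational primes. There are infinitely many primes $q$ that split completely in $L$ and are the norm of an element $\pi\in\mathcal O_L$ such that
\begin{enumerate}
\item[(i)] $\pi$ is an $m$-th power in every completion of $L$ above $T$;
\item[(ii)] $\gamma\pi$ is an $m$-th power in the completion of $L$ at $(\pi)$, for every $\gamma\neq1$ in $\Gal(L/\Q)$.
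\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta\in\mathcal O_L$ generate $L$, and put $\beta_\gamma=1-\gamma\theta/\theta$ for $\gamma\neq1$. Choose a positive integer $D$ such that $\pi\equiv1\pmod D$ implies (i). We also require $D$ to be divisible by $\theta$, by all $\theta-\gamma\theta$, and by the conductor of $L(\beta_\gamma^{1/m}:\gamma\neq1)/L$.

The polynomial $N_{L/\Q}(1+D\theta x)$ is irreducible and has constant term $1$. Its leading coefficient is positive, since $L$ is totally complex. So for infinitely many integers $x$ the element $\pi=1+D\theta x$ has prime norm $q$. All but finitely many of these $q$ split completely in $L$. Since $Dx\equiv-1/\theta\pmod\pi$, we have
$$\gamma\pi=1+Dx\cdot\gamma\theta\equiv\beta_\gamma\pmod\pi.$$
By Artin reciprocity, $\beta_\gamma$ is a nonzero $m$-th power modulo $\pi$. Hensel's lemma gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class two closures}]
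By induction on $r$, there is a totally real, tamely ramified Galois extension $K/\Q$ with group $H=\langle x_1,\dots,x_{r-1}\rangle$ and at most $r-1$ ramified primes. Let $m\geq3$ be a multiple of $|G|$. Let $S$ consist of $\infty$, the primes dividing $m$, and the primes ramified in $K$.

For a finite group $\Delta$, let $N(\Delta)$ be the largest quotient of class at most two of the free product of cyclic groups $\langle X_\delta\rangle$ of order $m$, $\delta\in\Delta$. Let $\Delta$ act by translating the indices. The abelianization of $N(\Delta)$ is $(\Z/m)[\Delta]$. Its commutator subgroup is a free $\Z/m$-module, with one basis element $[X_\delta,X_{\delta'}]$ for each unordered pair $\delta\neq\delta'$.

Put $N=N(H)$ and $Z=[N,N]$. By hypothesis $G$ is a quotient of $N\rtimes H$. It therefore suffices to find a prime $q\notin S$ and a cocycle $G_\Q\ra N$ that is a coboundary at each place of $S$, is unramified outside $S\cup\{q\}$, and defines an epimorphism $G_\Q\ra N\rtimes H$.

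\smallskip
\emph{An auxiliary field.} Let $Z^*=\Hom(Z,\mu_m)$, and let $\Sigma\leq H^1(\Q,Z^*)$ be the finite group of classes unramified outside $S$. The elements of order two in $G_\Q$ are the complex conjugations, and these fix $K$. So the compact set $\{g^2:g\in G_\Q\setminus G_K\}$ misses an open normal subgroup of $G_\Q$. Hence there is a finite Galois extension $L/\Q$ containing $K(\mu_m)$, with group $\Gamma$, such that
\begin{itemize}
\item every class in $\Sigma$ restricts to zero over $L$;
\item every involution of $\Gamma$ lies in $\Gamma_K=\Gal(L/K)$.
\end{itemize}
Let $T$ be the union of $S$ and the set of primes ramified in $L$.

Let $\tilde N$ be the quotient of $N(\Gamma)$ by the commutators $[X_\gamma,X_{\gamma'}]$ with $\gamma\Gamma_K=\gamma'\Gamma_K$, and put $\tilde Z=[\tilde N,\tilde N]$. Restriction to $K$ gives an equivariant epimorphism $\tilde N\ra N$. By the second property of $L$, the group $\Gamma$ acts freely on the unordered pairs $\{\gamma,\gamma'\}$ with $\gamma\Gamma_K\neq\gamma'\Gamma_K$. So $\tilde Z$ is a free $(\Z/m)[\Gamma]$-module.

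\smallskip
\emph{A cocycle with values in $\tilde N$.} Take $q\notin T$ and $\pi$ as in Lemma \ref{spin}. By Shapiro's lemma, the Kummer character of $\pi$ in $H^1(L,\Z/m)$ gives a cocycle $\alpha:G_\Q\ra(\Z/m)[\Gamma]=\tilde N/\tilde Z$. It has a local lift $\tilde b_v$ to $\tilde N$ at every place $v$:
\begin{itemize}
\item For $v\in T$ it is a coboundary by Lemma \ref{spin}(i), and we lift it to a coboundary.
\item For $v\notin T\cup\{q\}$ it is unramified, and we take an unramified lift.
\item On a decomposition group at $(\pi)$ it is a homomorphism whose components are, up to units, the Kummer characters of the conjugates of $\pi$. By Lemma \ref{spin}(ii), all of them except that of $\pi$ are trivial. So it takes values in one cyclic group $\langle X_\gamma\rangle$, which lifts to $\tilde N$.
\end{itemize}
The group $H^2(\Q,\tilde Z)$ is a sum of copies of $\Br(L)[m]$, so it satisfies the Hasse principle. Hence $\alpha$ lifts to a global cocycle $\tilde b:G_\Q\ra\tilde N$. At each place we may write $\tilde b=\tilde e_v\tilde b_v$, with $\tilde e_v$ a local cocycle with values in $\tilde Z$. Let $b$, $b_v$ and $e_v$ be the images of these cocycles in $N$.

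\smallskip
\emph{Removing the unwanted ramification.} We look for $\varepsilon\in H^1(\Q,Z)$ that equals $e_v$ at each $v\in S$, and differs from $e_v$ by an unramified class at each $v\notin S\cup\{q\}$. By Poitou--Tate duality \cite[Section 8.6]{NSW}, such a class exists provided that
$$\sum_v\langle e_v,c_v\rangle_v=0\qquad\text{for all }c\in\Sigma,$$
where $\langle\ ,\ \rangle_v$ is the local Tate pairing. The sum equals $\sum_v\langle\tilde e_v,\tilde c_v\rangle_v$, where $\tilde c$ is the image of $c$ in $H^1(\Q,\tilde Z^*)$. Since $c$ vanishes over $L$, the class $\tilde c$ is inflated from $H^1(\Gamma,\tilde Z^*)$. This group is zero because $\tilde Z^*$ is free over $(\Z/m)[\Gamma]$. So $\varepsilon$ exists.

The cocycle $\varepsilon^{-1}b$ is a coboundary at each place of $S$, and it is unramified outside $S\cup\{q\}$. Its value on a generator of inertia at $q$ generates $N/Z$ as an $H$-module. So the image of the associated homomorphism to $N\rtimes H$ meets $N$ in a subgroup that maps onto $N/[N,N]$. As $N$ is nilpotent, that subgroup is $N$, and the homomorphism is surjective.
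\end{proof}

If $G$ has class at most three, then $\langle x\rangle G'$ has class at most two for every $x\in G$. Hence:

\begin{cor}
Under Bunyakovsky's conjecture, the minimal ramification problem has a positive solution for every finite nilpotent group of class at most three.
\end{cor}

\section{Arithmetic consequences}

For powerful groups, the primes in Theorem \ref{main} depend only on the exponent and the number of generators, and they are described by power residue conditions.

\begin{prop}\label{explicit}
Let $p$ be odd, $d\geq2$ and $n\geq1$. For $a,j\in\Z/d$, let $q_{aj}\equiv1\pmod{p^n}$ be distinct primes, and let $\chi_{aj}:(\Z/q_{aj})^\times\ra\F_p$ be surjective characters. Suppose that for $(b,c)\neq(a,j)$,
$$\chi_{aj}(q_{bc})=\begin{cases}
\phantom{-}1&\text{if }(b,c)=(j,a),\\
-1&\text{if }(b,c)=(j,a+1),\\
\phantom{-}0&\text{otherwise.}
\end{cases}$$
Then \emph{every} powerful $p$-group $G$ with $\dg(G)=d$ and exponent dividing $p^n$ is the Galois group of an extension of $\Q$ unramified outside these $d^2$ primes. There are infinitely many pairwise disjoint sets of primes of this kind.
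\end{prop}

\begin{proof}
Let $L$ be the matrix whose column $(a,j)$ is the difference of the standard basis vectors indexed by $(j,a)$ and $(j,a+1)$. With a suitable choice of Frobenius lifts, \eqref{linking} holds. The columns of $L$ in each block $I_j=\{(a,j):a\in\Z/d\}$ sum to zero. All the columns together span $W$, so \eqref{solvable} holds.

Let $v_j$, $j\in\Z/d$, generate $G$, and put $\psi_j=\sum_a\chi_{aj}$. Then $\prod_jv_j^{\psi_j}:G_\Q\ra G/G^p$ satisfies \eqref{start}. Step 3 of the proof of Theorem \ref{main} now applies, since it requires only that the primes be $1$ modulo the exponent of $G$. The last assertion follows from Lemma \ref{choice}.
\end{proof}

Let $S$ be a finite set of primes not containing $p$, and let $G_S$ be the Galois group of the maximal pro-$p$ extension of $\Q$ unramified outside $S$. The tame Fontaine--Mazur conjecture \cite[Conjecture 5a]{FM} predicts that $G_S$ has no infinite $p$-adic analytic quotient. Thus, for fixed $S$, only finitely many finite quotients of a given $p$-adic analytic pro-$p$ group should be quotients of $G_S$. The situation is different if only the size of $S$ is fixed. A $p$-adic analytic pro-$p$ group has finite rank \cite[Chapter 8]{DDMS}, so Corollary \ref{cor rank} gives:

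\begin{cor}
Let $p$ be odd and let $\Gamma$ be a $p$-adic analytic pro-$p$ group. There is a constant $w$ such that every finite continuous quotient of $\Gamma$ is a quotient of $G_S$ for some set $S$ of $w$ primes different from $p$. For the first congruence subgroup of $\SL_n(\Z_p)$ one can take $w=(n^2-1)^2$.
\end{cor}

The theorem also produces unramified extensions of cyclic fields with few ramified primes.

\begin{cor}
Every nilpotent group $G$ of odd order and rank $r\geq 1$ is the Galois group of an unramified extension of a cyclic number field in which at most $f(r)+1$ rational primes ramify.
\end{cor}

\begin{proof}
Let $n$ be the exponent of $G$. Let $K/\Q$ be the extension constructed in Theorem \ref{main}. It is unramified outside primes $q_1,\dots,q_w\equiv1\pmod n$, with $w\leq f(r)$. Choose one more prime $q_0\equiv1\pmod n$. A product of characters of order $n$ and conductors $q_0,\dots,q_w$ cuts out a cyclic field $M$ of degree $n$ that is totally ramified at each $q_i$. Total ramification at $q_0$ gives $M\cap K=\Q$, so $\Gal(KM/M)\cong G$. By Abhyankar's lemma, $KM/M$ is unramified.
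\end{proof}

It would be interesting to know whether three primes suffice for all the groups in Example \ref{congruence}.

\end{document}
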